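\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathit{REAL}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dif}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\br}{\mathsf{bar}}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\iflz}[2]{\mathtt{iflz}\ #1\ \mathtt{else}\ #2}
\newcommand{\iter}[2]{\mathtt{iter}\ #1\ \mathtt{base}\ #2}
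\newcommand{\Msub}{M_{\mathit{SUB}}}
\newcommand{\Mcmp}{M_{\mathit{CMP}}}

\title{Differential Logical Relations\\ {\Large The Finite Difference Theorem and Its Converse}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago, Gavazzo and Yoshimizu proved that a simply-typed program over the reals is at finite distance from itself if all its primitives map bounded sets to bounded sets. We remove the hypothesis and prove a converse: at every type, a program has a finite self-distance if and only if no context of finite self-distance turns it into a real function which is unbounded on a bounded set. Contexts built from bounded primitives suffice up to order two, and at no higher order. We also show that no syntactic criterion can be exact: with subtraction and reciprocals, finiteness at order $k+1$ is $\Pi^1_k$-complete for all $k\geq1$. Finally, we extend the characterisation to full recursion, and the finite difference theorem to bar recursion.
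\end{abstract}

\section{Introduction}

When a component of a program is replaced by an approximation, one would like to bound the resulting error compositionally. Building on ideas of Westbrook and Chaudhuri~\cite{WC}, Dal Lago, Gavazzo and Yoshimizu~\cite{DGY} introduced \emph{differential logical relations} for this purpose. There, the difference between two functions is itself a function, which sends an input and an input error to an output error. The impact of a replacement is computed by feeding the difference between the two components to a \emph{self-distance} of the surrounding program. Self-distances always exist, since the infinite difference is one of them. The real question is when they can be taken \emph{finite}.

A partial answer is the \emph{finite difference theorem} (the Fundamental Theorem, Version~II, of~\cite{DGY}). A function $\RR^n\to\RR$ is \emph{weakly bounded} if it maps bounded sets to bounded sets, and a term is weakly bounded if all the primitives occurring in it are. The theorem states that closed weakly bounded terms have finite self-distances. It says nothing about a program which divides. For instance, let $h(x)=1/x$, with $h(0)=0$. Let $n(t)=\lfloor|h(t)|\rfloor$, let $z_n$ be the indicator function of $\{n\}$, and let $\mathbf 0$ be the zero function. Neither of the programs
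\[
\Msub:=\lambda t.\lambda F.\;F z_{n(t)}-F\mathbf 0
\qquad\quad
\Mcmp:=\lambda t.\lambda F.\;\ite{F z_{n(t)}=F\mathbf 0}{0}{n(t)}
\]
of type $\R\to((\R\to\R)\to\R)\to\R$ is covered. As we will see, the first has a finite self-distance and the second does not.

The statement one would hope for is that infinite self-distances \emph{always} have a first-order explanation. That is, a program should have a finite self-distance exactly when no harmless context can make of it a real function that blows up on a bounded set. We settle this for both natural readings of ``harmless''. Our contributions are the following.
\begin{itemize}
\item Two terms, with arbitrary primitives, are at finite distance if and only if both are hereditarily bounded (Theorem~\ref{thm:bounded}). This elementary fact already contains the finite difference theorem.
\item A term of any type has a finite self-distance if and only if it passes all first-order tests which themselves have a finite self-distance (Theorem~\ref{thm:main}). This is our main result. Weakly bounded tests are enough up to order two, but at no higher order (Theorem~\ref{thm:three}).
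\item The hypothesis of~\cite{DGY} cannot be relaxed to an exact syntactic one. A single primitive which is not weakly bounded makes finiteness $\Pi^1_k$-hard at order $k+1$, and for the usual primitives this is the exact complexity (Theorem~\ref{thm:complexity}).
\item The characterisation survives full recursion (Theorem~\ref{thm:rec}). Termination does not imply finiteness, but bar recursion can be added to the finite difference theorem at all types (Theorem~\ref{thm:bar}).
\end{itemize}

Since~\cite{DGY}, the fundamental lemma has been extended to recursion~\cite{DG21}, to effects~\cite{DG22} and to a fibrational setting~\cite{DagG}. The underlying metric structures, including a locally Lipschitz variant, are studied in~\cite{GP,Pistone,DHP}. As far as we know, none of these works characterises finite distances. Dal Lago, Hoshino and Pistone~\cite{DHP} show that a coarsest, ``contextual'' differential metric need not exist. Our main theorem shows that \emph{being at finite distance} does have a contextual description.

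Several of our tools are borrowed. Hereditarily bounded sets are the usual function-space bornologies, and are a version of Howard's majorizability~\cite{Howard}. The argument for bar recursion adapts Bezem's~\cite{Bezem}. Testing a map along curves goes back to Boman~\cite{Boman} and to Fr\"olicher and Kriegl~\cite{FK}; the difficulty here is that the curves must be \emph{programs}. We obtain them from finite approximations in the style of Henkin~\cite{Henkin} and Milner~\cite{Milner}. The complexity result is modelled on the link between continuous functionals and the projective hierarchy, due to Kreisel~\cite{Kreisel} and Normann~\cite{Normann}.

\section{A Simply-Typed $\lambda$-Calculus and Its Differences}

We first recall the setting of~\cite{DGY}.

\paragraph*{Terms and Types}
Types are given by $\tau,\sigma,\rho::=\R\mid\sigma\to\rho\mid\sigma\times\rho$. Their \emph{order} is defined by $\ord(\R)=0$, $\ord(\sigma\to\rho)=\max(\ord(\sigma)+1,\ord(\rho))$ and $\ord(\sigma\times\rho)=\max(\ord(\sigma),\ord(\rho))$.

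A \emph{signature} $\F$ is a set of total functions $\RR^n\to\RR$, the \emph{primitives}. The \emph{full} signature contains all such functions. Terms are those of the simply-typed $\lambda$-calculus with pairs, together with all real constants, the primitives, and two constructs of type $\R\to\tau$:
\[
(\iflz{M}{N})\,r=\begin{cases}M&\text{if }r<0\\N&\text{if }r\geq0\end{cases}
\qquad\qquad
(\iter{M}{N})\,r=\begin{cases}N&\text{if }r<0\\M^{\lfloor r\rfloor+1}N&\text{if }r\geq0.\end{cases}
\]
Except in Section~\ref{sec:bounded}, where nothing is required, \emph{we assume that $\F$ contains subtraction}. Comparisons, absolute values, integer parts of nonnegative reals, and all primitive recursive functions on $\NN$ are then definable.

\paragraph*{Set-Theoretic Semantics}
Types denote sets: $\sem\R=\RR$, and arrows and products denote full function spaces and cartesian products. Call-by-value evaluation terminates~\cite{DGY} and preserves denotations. We write $D_\tau\subseteq\sem\tau$ for the set of denotations of closed terms, or equivalently of closed values, of type $\tau$. We often identify a closed term with its denotation. For $S\subseteq D_{\sigma\to\rho}$ and $T\subseteq D_\sigma$ we put $ST=\{fv\mid f\in S,\,v\in T\}$, and we omit the braces around singletons.

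\paragraph*{Differential Logical Relations}
The difference spaces are
\[
\dif\R=[0,\infty],\qquad\dif{\sigma\times\rho}=\dif\sigma\times\dif\rho,\qquad\dif{\sigma\to\rho}=\sem\sigma\times\dif\sigma\to\dif\rho.
\]
By induction on types, the relation of~\cite{DGY} depends only on the denotations of the two terms it compares. We can thus present it as $\delta_\tau\subseteq D_\tau\times\dif\tau\times D_\tau$, defined componentwise at products, and otherwise by
\begin{align*}
\delta_\R(r,d,s)&\iff|r-s|\leq d;\\
\delta_{\sigma\to\rho}(f,d,g)&\iff\delta_\sigma(v,x,w)\text{ implies }\delta_\rho(fv,d(v,x),gw)\text{ and }\delta_\rho(fw,d(v,x),gv).
\end{align*}
A difference in $\dif\R$ is \emph{finite} if it is not $\infty$, and a pair is finite if its components are. A difference $d\in\dif{\sigma\to\rho}$ is finite if $d(v,x)$ is finite for all $v\in\sem\sigma$ and all finite $x$. We say that $v$ and $w$ are \emph{at finite distance} if $\delta_\tau(v,d,w)$ for some finite $d$.

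Three facts follow by induction on types: $\delta_\tau$ is symmetric in its outer arguments, the constantly zero difference is finite, and the constantly infinite difference relates any two elements.

\section{Finite Distances as Bounded Sets}\label{sec:bounded}

What does a finite difference say about the programs it relates? It turns out that it only confines them to a bounded set, in the following sense.

\begin{definition}
A set $S\subseteq D_\R$ is \emph{bounded} if it is a bounded set of reals. A set $S\subseteq D_{\sigma\times\rho}$ is bounded if $\pi_1S$ and $\pi_2S$ are. A set $S\subseteq D_{\sigma\to\rho}$ is bounded if $ST$ is bounded for every bounded $T\subseteq D_\sigma$. An element $v$ is bounded if $\{v\}$ is.
\end{definition}

By induction on types, subsets and finite unions of bounded sets are bounded. An element of $D_{\R^n\to\R}$ is bounded exactly when it is a weakly bounded function.

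\begin{lemma}\label{lem:fund}
Let $x_1:\tau_1,\ldots,x_n:\tau_n\vdash M:\tau$ be weakly bounded, and let $S_i\subseteq D_{\tau_i}$ be bounded. Then $[M]:=\{\sem M(v_1,\ldots,v_n)\mid v_i\in S_i\}$ is bounded.
\end{lemma}
\begin{proof}
By induction on $M$. Variables, constants, primitives, pairs and projections are immediate. For applications, $[MN]\subseteq[M][N]$. For abstractions, $[\lambda x.M]\,T$ is the set $[M]$ obtained by letting $x$ range over $T$. Finally, if $T\subseteq[-b,b]$ with $b\in\NN$, then
\[
[\iflz MN]\,T\subseteq[M]\cup[N],\qquad[\iter MN]\,T\subseteq\textstyle\bigcup_{i\leq b+1}A_i,
\]
where $A_0=[N]$ and $A_{i+1}=[M]A_i$ are bounded.
\end{proof}

In particular, every type has a bounded element $0_\tau$, built from the constant $0$. Moreover, any term assembled from weakly bounded primitives and bounded closed terms is bounded.

Let us write $B(v,d)=\{w\mid\delta_\tau(v,d,w)\}$ for the ball of centre $v$ and radius $d$.

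\begin{proposition}\label{prop:balls}
For every type $\tau$:
\begin{enumerate}
\item[(a)] if $S\subseteq D_\tau$ is bounded, there is a finite $d$ such that $\delta_\tau(v,d,w)$ for all $v,w\in S$;
\item[(b)] if $v\in D_\tau$ and $d$ is finite, then $B(v,d)$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
By simultaneous induction on $\tau$. Observe that (b) also makes the centre of a nonempty ball of finite radius bounded, because $w\in B(v,d)$ implies $v\in B(w,d)$. The cases of $\R$ and of products are clear, so let $\tau=\sigma\to\rho$.
\begin{itemize}
\item[(a)] We define $d(v,x)$ by cases. If $x$ is not finite, it is the infinite difference. If $x$ is finite, $v\in D_\sigma$ and $B(v,x)\neq\emptyset$, then $T=B(v,x)\cup\{v\}$ is bounded by (b) at $\sigma$. Hence $ST$ is bounded, and we take the finite difference that (a) at $\rho$ provides for $ST$. In the remaining cases we take the zero difference. Then $d$ is finite. If $f,g\in S$ and $\delta_\sigma(v,x,w)$ with $x$ finite, then $fv,gw,fw,gv$ all lie in $ST$. Thus $\delta_\tau(f,d,g)$.
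\item[(b)] Let $f\in D_\tau$, let $d$ be finite, and let $T\subseteq D_\sigma$ be bounded and nonempty. Pick $v\in T$. By (a) at $\sigma$, we have $T\subseteq B(v,x)$ for some finite $x$. Then $B(f,d)\,T\subseteq B(fv,d(v,x))$, which is bounded by (b) at $\rho$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:bounded}
Two closed terms of the same type are at finite distance if and only if both are bounded. In particular, any two closed weakly bounded terms of the same type are at finite distance.
\end{theorem}
\begin{proof}
If $v$ and $w$ are bounded, apply (a) to $\{v,w\}$. Conversely, $\delta_\tau(v,d,w)$ gives $w\in B(v,d)$ and $v\in B(w,d)$, so (b) applies. The last claim follows from Lemma~\ref{lem:fund}.
\end{proof}

Symmetry was used only to bound the centre of a nonempty ball. The theorem therefore also holds if $\delta_\rho(fw,d(v,x),gv)$ is replaced by the asymmetric clause $\delta_\rho(fv,d(v,x),fw)$ of~\cite{Pistone,DHP}, under which a nonempty ball contains its centre.

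We can already classify the programs of the Introduction. The set $\{z_n\mid n\in\NN\}$ is bounded, as its members take values in $\{0,1\}$. So $\lambda t.z_{n(t)}$ is bounded, and hence so is $\Msub$. The functionals $F_n=\lambda g.\min(|g\,n|,1)$ form a bounded set too, but $\Mcmp\,(1/n)\,F_n=n$. Thus $\Mcmp$ has no finite self-distance.

\section{A Converse to the Finite Difference Theorem}\label{sec:converse}

Theorem~\ref{thm:bounded} quantifies over arbitrary sets of higher-order arguments. Can an infinite self-distance always be exposed by one program, and at first order?

\begin{definition}
A \emph{test} for $\tau$ is a closed term $C:\tau\to\R\to\R$ over the full signature. A closed term $M:\tau$ \emph{passes} $C$ if $CM$ denotes a weakly bounded function.
\end{definition}

The obstacle is that an unbounded program is witnessed by an infinite family of arguments, and these need not be instances of any single term. We will replace them by finite tables, which one term can enumerate, while keeping the family bounded.

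\subsection{Experiments and Tables}

We first pack all the arguments of a program into one. Define the type $\tau^\bot$ of \emph{experiments} and the term $\ev_\tau:\tau\to\tau^\bot\to\R$ by
\begin{align*}
\R^\bot&=\R,&\ev_\R\,v\,y&=v,\\
(\sigma\to\rho)^\bot&=\sigma\times\rho^\bot,&\ev_{\sigma\to\rho}\,f\,\langle v,y\rangle&=\ev_\rho\,(fv)\,y,\\
(\sigma\times\rho)^\bot&=\R\times(\sigma^\bot\times\rho^\bot),&\ev_{\sigma\times\rho}\,v\,\langle c,\langle y,y'\rangle\rangle&=\ite{c<0}{\ev_\sigma(\pi_1v)\,y}{\ev_\rho(\pi_2v)\,y'}.
\end{align*}
The term $\ev_\tau$ contains no primitive, and $\ord(\tau^\bot)=\max(\ord(\tau)-1,0)$.

\begin{lemma}\label{lem:ev}
A set $S\subseteq D_\tau$ is bounded if and only if $\ev_\tau\,S\,T$ is bounded for every bounded $T\subseteq D_{\tau^\bot}$.
\end{lemma}
\begin{proof}
One direction is Lemma~\ref{lem:fund}. The other is an induction on $\tau$. At $\R$, take $T=\{0\}$. At arrow types, use $\ev_\rho\,(SA)\,T=\ev_{\sigma\to\rho}\,S\,(A\times T)$. At products, use the sets $\{-1\}\times(T\times\{0_{\rho^\bot}\})$ and $\{0\}\times(\{0_{\sigma^\bot}\}\times T)$.
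\end{proof}

From now on, $X$ ranges over finite sets of reals containing $0$. Let $X_\tau$ be the finite set obtained by interpreting $\R$ as $X$, with full function spaces. We define maps $\mathsf r^X_\tau:\sem\tau\to X_\tau$ and $\mathsf e^X_\tau:X_\tau\to\sem\tau$. At $\R$, the map $\mathsf e^X$ is the inclusion, while $\mathsf r^X$ fixes $X$ and sends every other real to $0$. At products both act componentwise. At arrow types,
\[
\mathsf r^X_{\sigma\to\rho}(f)=\mathsf r^X_\rho\circ f\circ\mathsf e^X_\sigma,\qquad\qquad\mathsf e^X_{\sigma\to\rho}(a)=\mathsf e^X_\rho\circ a\circ\mathsf r^X_\sigma.
\]
Elements of the form $\mathsf e^X_\tau(a)$ are called \emph{tables}. Put $\mathsf p^X_\tau=\mathsf e^X_\tau\circ\mathsf r^X_\tau$. Then $\mathsf p^X_\tau=P_\tau\,\mathsf p^X_\R$, where $P_\tau$ is the primitive-free term given by
\[
P_\R\,q=q,\qquad P_{\sigma\to\rho}\,q\,f=\lambda v.\,P_\rho\,q\,(f(P_\sigma\,q\,v)),\qquad P_{\sigma\times\rho}\,q\,v=\langle P_\sigma\,q\,(\pi_1v),P_\rho\,q\,(\pi_2v)\rangle.
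\]
Note also that $P_\tau\,\mathrm{id}$ is the identity.

\begin{lemma}\label{lem:tables}
\begin{enumerate}
\item Every table is denoted by a term whose only primitive is subtraction.
\item If $T\subseteq D_\sigma$ is bounded, so is the set of tables $T^\flat=\bigcup_X\mathsf p^X_\sigma T$.
\item For all $f\in D_{\sigma\to\R}$ and $v\in D_\sigma$ there is $X$ such that $f(\mathsf p^X_\sigma v)=fv$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show by induction on $\tau$ that, for $a\in X_\tau$, both $\mathsf e^X_\tau(a)$ and the predicate $\mathsf r^X_\tau(v)=a$ are definable. At $\R$ finitely many comparisons suffice, and products are componentwise. At $\sigma\to\rho$, the function $\mathsf e^X(a)$ is a finite case distinction on $\mathsf r^X_\sigma(v)$ whose outcomes are tables. The predicate $\mathsf r^X(f)=a$ is the conjunction, over $b\in X_\sigma$, of $\mathsf r^X_\rho(f(\mathsf e^X_\sigma b))=a(b)$.

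(2) Each $\mathsf p^X_\R$ is definable and satisfies $|\mathsf p^X_\R(x)|\leq|x|$. So these functions form a bounded set $Q$. By Lemma~\ref{lem:fund}, $P_\sigma\,Q\,T\supseteq T^\flat$ is bounded.

(3) Let $F$ and $V$ be closed terms denoting $f$ and $v$, and let $\iota$ be a fresh primitive symbol denoting the identity. The term $F(P_\sigma\,\iota\,V)$ evaluates to $fv$. The derivation is finite, so it applies $\iota$ to finitely many reals. Let $X$ consist of these and $0$. The same derivation is valid when $\iota$ denotes $\mathsf p^X_\R$.
\end{proof}

Tests may use new primitives, and these enlarge the sets $D_\tau$ over which $\delta$ quantifies. The next lemma shows that finiteness is unaffected.

\begin{lemma}\label{lem:indep}
Let $\F\subseteq\F'$. A set $S$ of $\F$-definable elements of type $\tau$ is bounded over $\F$ if and only if it is bounded over $\F'$.
\end{lemma}
\begin{proof}
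By induction on $\ord(\tau)$. At order $0$ we deal with sets of tuples of reals, and there is nothing to prove. Otherwise the induction hypothesis applies to $\tau^\bot$, and we use Lemma~\ref{lem:ev}.

Suppose that $S$ is bounded over $\F'$. Every set $T$ of experiments which is bounded over $\F$ is bounded over $\F'$, so $\ev\,S\,T$ is bounded.

Suppose that $S$ is bounded over $\F$, and let $T$ be bounded over $\F'$. By Lemma~\ref{lem:tables}, $T^\flat$ is bounded over $\F'$ and consists of $\F$-definable elements. Hence it is bounded over $\F$. By Lemma~\ref{lem:tables}(3), $\ev\,S\,T\subseteq\ev\,S\,T^\flat$, and the latter set is bounded.
\end{proof}

\begin{lemma}\label{lem:curve}
For every sequence $(w_j)_{j\geq1}$ of tables of type $\sigma$, there is a closed term $K:\R\to\sigma$ over the full signature such that $K(1/j)=w_j$ for all $j$, and $Kt=w_1$ for all other $t$.
\end{lemma}
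\begin{proof}
There are continuum many sets $X$, elements of the sets $X_\tau$, and finite lists of such elements. Fix an injective coding $\code\cdot$ of these by reals. Any operation on codes is a primitive of the full signature. By induction on $\tau$, we build terms $\Enc_\tau:\R\to\tau\to\R$ and $\Dec_\tau:\R\to\R\to\tau$ such that
\[
\Enc_\tau\code X\,v=\code{\mathsf r^X_\tau(v)}\quad(v\in\sem\tau),\qquad\qquad\Dec_\tau\code X\,\code a=\mathsf e^X_\tau(a)\quad(a\in X_\tau).
\]
At $\R$ they are given by primitives. At products we use primitives which pair and unpair codes.

At $\sigma\to\rho$, fix for each $X$ an enumeration $b_1,\ldots,b_N$ of $X_\sigma$. We use the following primitives, each of which also receives $c=\code X$. The primitive $\mathit{size}$ returns $N$, and $\mathit{app}$ applies a coded function to a coded argument. The primitive $\mathit{next}$ sends a list of length $i<N$ to $\code{b_{i+1}}$, and $\mathit{push}$ appends an element to a list. Finally, $\mathit{done}$ turns a list of length $N$ into the function it tabulates. With $\mathit{nil}$ the code of the empty list, put
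\begin{align*}
\Dec_{\sigma\to\rho}\,c\,a&=\lambda v.\,\Dec_\rho\,c\;\mathit{app}(c,a,\Enc_\sigma\,c\,v),\\
\Enc_{\sigma\to\rho}\,c\,f&=\mathit{done}\bigl(c,(\iter{L}{\mathit{nil}})(\mathit{size}(c)-1)\bigr),\\
\text{where }L&=\lambda l.\,\mathit{push}\bigl(c,l,\Enc_\rho\,c\,(f(\Dec_\sigma\,c\;\mathit{next}(c,l)))\bigr).
\end{align*}
The loop runs $N$ times and lists the values $\mathsf r^X_\rho(f(\mathsf e^X_\sigma b_i))$. So both equations follow from the induction hypothesis.

Now write $w_j=\mathsf e^{X_j}_\sigma(a_j)$. Let $u$ and $u'$ be the primitives sending $1/j$ to $\code{X_j}$ and $\code{a_j}$, and all other reals to $\code{X_1}$ and $\code{a_1}$. Take $K=\lambda t.\,\Dec_\sigma\,(ut)\,(u't)$.
\end{proof}

\subsection{The Fundamental Theorem, without Hypotheses}

\begin{theorem}[Fundamental Theorem, Version III]\label{thm:main}
For any closed term $M:\tau$, the following are equivalent:
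\begin{enumerate}
\item $M$ has a finite self-distance;
\item $M$ is bounded;
\item $M$ passes every test which has a finite self-distance.
\end{enumerate}
If $\ord(\tau)\leq2$, they are also equivalent to:
\begin{enumerate}
\item[4.] $M$ passes every weakly bounded test.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:bounded} gives $1\Leftrightarrow2$. By Lemma~\ref{lem:indep}, we may work over the full signature. If $M$ and $C$ are bounded then so is $CM$, whence $2\Rightarrow3$. Theorem~\ref{thm:bounded} also gives $3\Rightarrow4$.

Suppose that $M$ is not bounded. By Lemma~\ref{lem:ev}, there is a bounded set $T$ of experiments such that $\ev\,M\,T$ is unbounded. By Lemma~\ref{lem:tables}, $T^\flat$ is bounded and contains tables $w_j$ with $|\ev\,M\,w_j|\geq j$. Let $K$ be given by Lemma~\ref{lem:curve}. All its values lie in $T^\flat$, so $K$ is bounded, and so is the test
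\[
C=\lambda m.\lambda t.\;\ev_\tau\,m\,(Kt).
\]
Since $|C\,M\,(1/j)|\geq j$, the term $M$ fails $C$. This proves $3\Rightarrow2$.

If $\ord(\tau)\leq2$, the type of $K$ has order $1$. By currying and distributing arrows over products, it is isomorphic, through primitive-free terms, to a finite product of types $\R^n\to\R$. The components of $K$ under this isomorphism are bounded, and are therefore weakly bounded primitives. So $K$, and with it $C$, is denoted by a weakly bounded term. This proves $4\Rightarrow2$.
\end{proof}

\subsection{Two Programs, Revisited}

One would like to drop the restriction on the order in Theorem~\ref{thm:main}. The program $\Mcmp$ shows that this is impossible. To expose it, a test has to probe a function at arbitrarily distant points, and weakly bounded tests cannot do so on bounded inputs.

\begin{theorem}\label{thm:three}
At every order $k\geq3$ there is a closed term, with primitives $-$ and $h$, which passes all weakly bounded tests and has no finite self-distance.
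\end{theorem}
\begin{proof}
Fix a nonprincipal ultrafilter on $\NN$, to which ``almost all'' refers. We define a logical relation $\approx_\tau$ between \emph{sequences} in $\sem\tau$. At $\R$, put $x\approx x'$ if there is $c$ such that $x_j=x'_j$ and $|x_j|\leq c$ for almost all $j$. Products are componentwise. At arrow types, put $f\approx f'$ if $x\approx x'$ implies $(f_jx_j)_j\approx(f'_jx'_j)_j$. By induction on types, $\approx$ depends only on almost all entries of the sequences. We identify an element with the corresponding constant sequence.

Weakly bounded terms map related environments to related results, by the usual induction on terms. Weakly bounded primitives preserve $\approx$ by definition. For $\mathtt{iflz}$ and $\mathtt{iter}$, if $x\approx_\R x'$ then $\lfloor x_j\rfloor$ and $\lfloor x'_j\rfloor$ equal one fixed integer for almost all $j$. Hence one fixed branch, or one fixed number of iterations, is used for almost all $j$.

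We claim that $\Mcmp\approx\Mcmp$. Let $t\approx t'$ and $F\approx F'$. We may assume $t=t'$, and we put $n_j=n(t_j)$. There are two cases.
\begin{itemize}
\item For some $n$, we have $n_j=n$ for almost all $j$. Then $\Mcmp\,t_j$ is almost always the weakly bounded term $\lambda F.\,\ite{Fz_n=F\mathbf 0}{0}{n}$, so the two outputs are related.
\item For every $c$, we have $n_j>c$ for almost all $j$. Then $\zeta=(z_{n_j})_j$ satisfies $\zeta\approx\mathbf 0$ and $\mathbf 0\approx\zeta$. Since also $\mathbf 0\approx\mathbf 0$, for almost all $j$ we get $F_jz_{n_j}=F'_j\mathbf 0=F_j\mathbf 0=F'_jz_{n_j}$. Both outputs are thus almost always $0$.
\end{itemize}
It follows that $C\Mcmp\approx C\Mcmp$ for every weakly bounded test $C$. If $\Mcmp$ failed $C$, there would be a bounded sequence $t$ with $|C\,\Mcmp\,t_j|\geq j$ for all $j$, which contradicts $t\approx t$.

We saw in Section~\ref{sec:bounded} that $\Mcmp$ is not bounded, which settles order $3$. At higher orders, the same argument applies to $\langle\Mcmp,0_\sigma\rangle$ with $\ord(\sigma)=k$.
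\end{proof}

\section{How Hard Is It to Be at Finite Distance?}

Could a more liberal syntactic condition, on programs or on tests, be exact? We now show that it could not. We use the lightface analytical hierarchy~\cite{Mosch}. Let $o_0=\R$ and $o_{k+1}=o_k\to\R$.

For $\gamma,\alpha\in2^\omega$, we write $\gamma|n$ for the prefix of length $n$ and $\gamma\oplus\alpha$ for the interleaving; we also interleave finite strings of equal length. Let $\Gamma_0$ be the class of $\Pi^0_2$ subsets of $2^\omega$. These are the sets $\{\gamma\mid\forall j\,\exists l\;R(j,\gamma|l)\}$ with $R$ primitive recursive. Let $\Gamma_{k+1}$ consist of the sets $\{\gamma\mid\forall\alpha.\ \gamma\oplus\alpha\notin B\}$ with $B\in\Gamma_k$. By the standard normal forms, $\Gamma_k$ is the class of $\Pi^1_k$ subsets of $2^\omega$ for every $k\geq1$. Finite strings are coded bijectively by natural numbers.

\begin{lemma}\label{lem:repr}
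For every $A\in\Gamma_k$ there are elements $F_s\in D_{o_{k+1}}$, for $s\in2^{<\omega}$, and $u_i\in D_{o_k}$, for $i\in\NN$, such that:
\begin{enumerate}
\item[(i)] $s\mapsto F_s$ and $i\mapsto u_i$ are computed by terms using only subtraction and integer constants;
\item[(ii)] $0\leq F_sv\leq F_tv$ for all $v$, whenever $s$ is a prefix of $t$;
\item[(iii)] if $\gamma\in A$, then $\{F_{\gamma|n}\mid n\in\NN\}$ is bounded;
\item[(iv)] if $\gamma\notin A$, then $\{F_{\gamma|n}\mid n\in\NN\}\,U$ is unbounded for some bounded $U\subseteq\{u_i\mid i\in\NN\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $k$. For $k=0$, let $u_i=i$. Let $F_sx$ be the least $l\leq|s|$ such that $R(\lfloor|x|\rfloor,s|l)$, or $|s|$ if there is none. Then (i) and (ii) are clear. Property (iii) holds because $\lfloor|x|\rfloor$ takes finitely many values on a bounded set. For (iv), take $U=\{j\}$, where $j$ has no witness $l$.

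For the inductive step, let $A=\{\gamma\mid\forall\alpha.\ \gamma\oplus\alpha\notin B\}$, and let $F_s$ and $u_i$ be given for $B$. For $H\in\sem{o_{k+1}}$, define
\[
G_t\,H=\max\bigl\{m\leq|t|\ \bigm|\ \exists s\in2^m\ \forall i<m.\ \ Hu_i\geq F_{(t|m)\oplus s}\,u_i\bigr\}.
\]
The value $m=0$ always qualifies. We show that the $G_t$, with the $F_s$ in the role of the $u_i$, satisfy (i)--(iv) for $A$. All searches are finite and can be programmed with $\mathtt{iter}$, which gives (i). Property (ii) is clear.

For (iv), let $\gamma\notin A$ and choose $\alpha$ with $\gamma\oplus\alpha\in B$. By (iii) for $B$, the set $\{F_{(\gamma|n)\oplus(\alpha|n)}\mid n\in\NN\}$ is bounded. Moreover $G_{\gamma|n}\,F_{(\gamma|n)\oplus(\alpha|n)}=n$.

For (iii), suppose that $\{G_{\gamma|n}\mid n\in\NN\}$ is not bounded. Then there are a bounded set $S$, elements $H_j\in S$, integers $m_j\to\infty$ and strings $s_j\in2^{m_j}$ such that
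\[
H_ju_i\geq F_{(\gamma|m_j)\oplus s_j}\,u_i\qquad\text{for all }i<m_j.
\]
By compactness of $2^\omega$, we may assume that $s_j$ converges to some $\alpha$. Let $U\subseteq\{u_i\mid i\in\NN\}$ be bounded, and let $c$ be an upper bound of $SU$. Fix $u_i\in U$ and $n\in\NN$. For large $j$, we have $i<m_j$, and $(\gamma\oplus\alpha)|n$ is a prefix of $(\gamma|m_j)\oplus s_j$. By (ii) for $B$,
\[
0\leq F_{(\gamma\oplus\alpha)|n}\,u_i\leq H_ju_i\leq c.
\]
As $U$ was arbitrary, (iv) for $B$ forces $\gamma\oplus\alpha\in B$. Hence $\gamma\notin A$.
\end{proof}

\begin{theorem}\label{thm:complexity}
Let $k\geq1$. Consider the problem of deciding whether a closed term with rational constants has a finite self-distance.
\begin{enumerate}
\item If some $f:\RR^n\to\RR$ in $\F$ is not weakly bounded, the problem is $\Pi^1_k$-hard at the type $\R^n\to o_{k+1}$, which has order $k+1$. This holds already for terms whose only primitives are $-$ and $f$.
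\item If $\F$ is finite and its members have $\Delta^1_1$ graphs, the problem is $\Pi^1_k$ at every type of order at most $k+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:bounded}, we can speak of boundedness throughout.

(1) Let $P\subseteq\NN$ be $\Pi^1_k$. Apply Lemma~\ref{lem:repr} to the $\Pi^1_k$ set $A$ of those $\gamma$ such that $a\in P$ whenever $0^a1$ is a prefix of $\gamma$. Put $\gamma_a=0^a1^\omega$ and
\[
M_a=\lambda x.\;F_{\gamma_a|\lfloor|f(x)|\rfloor}.
\]
By (i), a term for $M_a$ can be computed from $a$. If $a\in P$, then by (iii) all values of $M_a$ lie in one bounded set, so $M_a$ is bounded. If $a\notin P$, take a bounded $T$ on which $f$ is unbounded. Then $M_aT$ contains $F_{\gamma_a|m}$ for arbitrarily large $m$. By (ii) and (iv), it is not bounded.

(2) Code reals, terms with real constants, and sequences of terms by points of Baire space. Evaluation at type $\R$ is $\Sigma^1_1$, since it asserts that a derivation exists. Being a total function, it is $\Delta^1_1$. We show by induction on $k$ that boundedness of a \emph{sequence} $(M_j)$ of closed terms of a type $\tau$ of order at most $k+1$ is $\Pi^1_k$. An unbounded set of reals has a countable unbounded subset. So, by Lemma~\ref{lem:ev}, the sequence is bounded if and only if
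\[
\text{for every bounded sequence $(w_i)$ of type $\tau^\bot$,}\qquad\sup\nolimits_{i,j}|\ev\,M_j\,w_i|<\infty.
\]
The conclusion of this implication is $\Delta^1_1$. For $k\geq2$ its premise is $\Pi^1_{k-1}$, so the whole statement is $\Pi^1_k$.

For $k=1$, Lemma~\ref{lem:tables} lets us restrict the quantifier to sequences of tables $w_i=\mathsf e^{X_i}(a_i)$, whose defining terms are obtained effectively from $X_i$ and $a_i$. It remains to see that boundedness of such a sequence is $\Delta^1_1$. These tables have order at most $1$, so their experiments $y$ are tuples of reals. The value $\ev\,w_i\,y$ does not change if a coordinate of $y$ outside $X_i$ is replaced by a nearby rational, of the same sign and outside $X_i$. Thus $(w_i)$ is bounded if and only if for each $b\in\NN$ there is $c\in\NN$ such that $|\ev\,w_i\,y|\leq c$ for all $i$ and all $y$ with coordinates in $(X_i\cup\mathbb Q)\cap[-b,b]$. All these quantifiers range over countable, effectively listed sets.
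\end{proof}

There is thus a dichotomy. Either all primitives are weakly bounded, and all terms have finite self-distances, or finiteness climbs the whole analytical hierarchy.

\begin{corollary}
Let $\F$ consist of the predecessor, $+$, $-$, $\times$ and $h$. For $k\geq1$, finiteness at type $\R\to o_{k+1}$ is $\Pi^1_k$-complete. No recursively enumerable proof system derives exactly the terms with rational constants which have finite self-distances. No $\Sigma^1_1$ class of tests, over a finite signature with $\Delta^1_1$ graphs, characterises finiteness at type $\R\to o_3$.
\end{corollary}
\begin{proof}
The first two claims are immediate. Passing all the tests in such a class is a $\Pi^1_1$ property of a term, whereas finiteness at $\R\to o_3$ is $\Pi^1_2$-hard.
\end{proof}

\section{Finite Distances and Full Recursion}

We now add fixed-point combinators at all types. We read the resulting calculus by name, as in PCF, and interpret it in its usual adequate model of continuous functions~\cite{Plotkin}. Here $\sem\R$ is the flat domain $\RR\cup\{\bot\}$, primitives are strict in all coordinates, and $\mathtt{iflz}$ and $\mathtt{iter}$ are strict in their real argument. As before, $D_\tau$ is the set of denotations of closed terms.

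We regard divergence as an infinite error: $|r-s|=\infty$ if $r$ or $s$ is $\bot$. Accordingly, bounded subsets of $D_\R$ do not contain $\bot$, and passing a test includes terminating on all reals. With these conventions, the proofs of Proposition~\ref{prop:balls} and Lemma~\ref{lem:ev} apply word for word. So does that of Lemma~\ref{lem:fund}, for terms $M$ without fixed points.

\begin{theorem}\label{thm:rec}
In the presence of full recursion, two closed terms are at finite distance if and only if both are bounded. Over the full signature, a closed term has a finite self-distance if and only if it passes every test which has one.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:balls}, and bounded terms pass bounded tests. So let $M$ be unbounded. Put $g=\ev\,M$, and take a bounded set $T$ of experiments with $gT$ unbounded. If $gw=\bot$ for some $w\in T$, then $M$ fails the bounded test $\lambda m.\lambda t.\,\ev\,m\,w$. Otherwise, choose $w_j\in T$ such that $gw_j$ is a real with $|gw_j|\geq j$.

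Define $\mathsf p^X_\tau=P_\tau\,\mathsf p^X_\R$, with $\mathsf p^X_\R$ strict. The proof of Lemma~\ref{lem:tables}(3) applies to convergent computations, and gives sets $X_j$ with $g(\mathsf p^{X_j}w_j)=gw_j$. Using the terms of Lemma~\ref{lem:curve}, define $\mathsf q^X_\tau v=\Dec_\tau\code X(\Enc_\tau\code X\,v)$. Since primitives are strict, an induction on $\tau$ shows the following.
\begin{itemize}
\item $\Enc_\tau\code X\,v$ is either $\bot$ or the code of an element of $X_\tau$. It is a code if $v$ is bounded.
\item $\Dec_\tau\code X\bot=\bot$, and each $\Dec_\tau\code X\code a$ is bounded. Indeed, at arrow types the latter takes finitely many values on bounded arguments, all of them bounded.
\end{itemize}
Consequently $\mathsf q^X_{\sigma\to\rho}\,f\,v$ is either $\bot$ or $\mathsf q^X_\rho(f(\mathsf q^X_\sigma v))$, and it is the latter if $f$ and $v$ are bounded. Likewise, $\mathsf q^X\langle v,v'\rangle$ is either $\bot$ or $\langle\mathsf q^Xv,\mathsf q^Xv'\rangle$, and it is the latter if $v$ and $v'$ are bounded. Also $\mathsf q^X_\R=\mathsf p^X_\R$. By induction on types, we obtain that $\mathsf q^X_\tau\sqsubseteq\mathsf p^X_\tau$, and that $\bigcup_X\mathsf q^X_\tau S$ is bounded whenever $S$ is.

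Build $K$ as in Lemma~\ref{lem:curve}, from the codes $\code{X_j}$ and $\Enc\code{X_j}w_j$. On real arguments its values are the elements $\mathsf q^{X_j}w_j$, so $K$ is bounded. By monotonicity, $g(K(1/j))$ is either $gw_j$ or $\bot$. Hence $M$ fails the bounded test $\lambda m.\lambda t.\,\ev\,m\,(Kt)$.
\end{proof}

The finite difference theorem itself does not extend to all terminating programs. The function which sends $x\leq0$ to $0$, and $x>0$ to the least $n\in\NN$ with $2^nx\geq1$, is total and definable from subtraction by recursion. It is not weakly bounded.

The theorem does extend to Spector's bar recursion~\cite{Spector}. For $\alpha:\R\to\sigma$, write $\alpha[n\mapsto y]$ for $\lambda i.\,\ite{i=n}{y}{\alpha i}$. For any types $\sigma$ and $\rho$, define recursively the $\rho$-valued term
\[
\br\,Y\,G\,H\,n\,\alpha=\ite{Y\alpha<n}{G\,n\,\alpha}{H\,n\,\alpha\,\bigl(\lambda y.\;\br\,Y\,G\,H\,(n+1)\,\alpha[n\mapsto y]\bigr)}.
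\]

\begin{theorem}\label{thm:bar}
Every closed term built from weakly bounded primitives, whose only uses of recursion are instances of $\br$, has a finite self-distance.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:fund} and Theorem~\ref{thm:rec}, it suffices to show that $\br$ is bounded. Fix bounded sets $\mathcal Y,\mathcal G,\mathcal H$ for its first three arguments. Call a pair $(N,A)$ of bounded sets \emph{bad} if $\br\,\mathcal Y\,\mathcal G\,\mathcal H\,N\,A$ is not bounded. We must show that there is no bad pair.

Let $(N,A)$ be bad. For bounded $T\subseteq D_\sigma$, the set $A[N\mapsto T]$ of all updates $\alpha[n\mapsto y]$ with $\alpha\in A$, $n\in N$ and $y\in T$ is bounded, by Lemma~\ref{lem:fund}. We claim that $(N+1,A[N\mapsto T])$ is bad for some such $T$. Otherwise, the functions $\lambda y.\,\br\,Y\,G\,H\,(n+1)\,\alpha[n\mapsto y]$, with parameters in the given sets, would form a bounded set $\mathcal K$. As $\bot\notin\mathcal YA$, the set $\br\,\mathcal Y\,\mathcal G\,\mathcal H\,N\,A$ would be contained in the bounded set $\mathcal G\,N\,A\cup\mathcal H\,N\,A\,\mathcal K$.

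Iterating the claim, we get bad pairs $(N+i,A_i)$ with $A_0=A$ and $A_{i+1}=A_i[N+i\mapsto T_i]$. If $I\subseteq\RR$ is bounded, then for all large $i$ the set $N+i$ is disjoint from $I$, so that $A_{i+1}I\subseteq A_iI$. Hence $\bigcup_iA_iI$ is a finite union of bounded sets. This shows that $A_\infty=\bigcup_iA_i$ is bounded, and therefore so is $\mathcal YA_\infty$.

For large $i$, every element of $N+i$ thus exceeds every element of $\mathcal YA_i$. Then $\br\,\mathcal Y\,\mathcal G\,\mathcal H\,(N+i)\,A_i\subseteq\mathcal G\,(N+i)\,A_i$ is bounded, a contradiction.
\end{proof}

\section{Conclusion}

We have replaced the sufficient condition of~\cite{DGY} by an exact one. At every type, an infinite self-distance is witnessed by a real function which blows up on a bounded set, and which is obtained from the program by a context of finite self-distance. The context can be taken weakly bounded up to order two and, in general, no further. The complexity of finiteness explains why a semantic condition on contexts is needed beyond that point.

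Two directions remain open.
\begin{itemize}
\item Our results say \emph{whether} a distance is finite, and not how small it is. It would be useful to know for which programs the least self-distance can be recovered from tests.
\item We have not treated \emph{effects}. For the probabilistic distances of~\cite{DG22}, a single experiment may involve infinitely many computations, so Lemma~\ref{lem:tables}(3) would have to be replaced by an approximate version.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Bezem} M.~Bezem. Strongly majorizable functionals of finite type: a model for bar recursion containing discontinuous functionals. \emph{J. Symbolic Logic} 50, 1985.
\bibitem{Boman} J.~Boman. Differentiability of a function and of its compositions with functions of one variable. \emph{Math. Scand.} 20, 1967.
\bibitem{DagG} F.~Dagnino and F.~Gavazzo. A fibrational tale of operational logical relations: pure, effectful and differential. arXiv:2303.03271.
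\bibitem{DG21} U.~Dal Lago and F.~Gavazzo. Differential logical relations, part II: increments and derivatives. \emph{Theoret. Comput. Sci.} 895, 2021.
\bibitem{DG22} U.~Dal Lago and F.~Gavazzo. Effectful program distancing. \emph{POPL}, 2022.
\bibitem{DGY} U.~Dal Lago, F.~Gavazzo and A.~Yoshimizu. Differential logical relations, part I: the simply-typed case. \emph{ICALP}, 2019. Long version: arXiv:1904.12137.
\bibitem{DHP} U.~Dal Lago, N.~Hoshino and P.~Pistone. On the metric nature of (differential) logical relations. \emph{FSCD}, 2025. Extended version: arXiv:2603.01317.
\bibitem{FK} A.~Fr\"olicher and A.~Kriegl. \emph{Linear Spaces and Differentiation Theory}. Wiley, 1988.
\bibitem{GP} G.~Geoffroy and P.~Pistone. A partial metric semantics of higher-order types and approximate program transformations. \emph{CSL}, 2021.
\bibitem{Henkin} L.~Henkin. A theory of propositional types. \emph{Fund. Math.} 52, 1963.
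\bibitem{Howard} W.~A.~Howard. Hereditarily majorizable functionals of finite type. In \emph{Lecture Notes in Mathematics} 344, Springer, 1973.
\bibitem{Kreisel} G.~Kreisel. Interpretation of analysis by means of constructive functionals of finite types. In \emph{Constructivity in Mathematics}, North-Holland, 1959.
\bibitem{Milner} R.~Milner. Fully abstract models of typed $\lambda$-calculi. \emph{Theoret. Comput. Sci.} 4, 1977.
\bibitem{Mosch} Y.~N.~Moschovakis. \emph{Descriptive Set Theory}. Second edition, AMS, 2009.
\bibitem{Normann} D.~Normann. Countable functionals and the projective hierarchy. \emph{J. Symbolic Logic} 46, 1981.
\bibitem{Pistone} P.~Pistone. On generalized metric spaces for the simply typed lambda-calculus. \emph{LICS}, 2021. arXiv:2104.13324.
\bibitem{Plotkin} G.~D.~Plotkin. LCF considered as a programming language. \emph{Theoret. Comput. Sci.} 5, 1977.
\bibitem{Spector} C.~Spector. Provably recursive functionals of analysis. In \emph{Recursive Function Theory}, AMS, 1962.
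\bibitem{WC} E.~Westbrook and S.~Chaudhuri. A semantics for approximate program transformations. arXiv:1304.5531.
\end{thebibliography}

\end{document}
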